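\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thmsec}{Theorem}[section]
\newtheorem{prosec}{Proposition}[section]
\newtheorem{lemsec}{Lemma}[section]
\newtheorem{corsec}{Corollary}[section]
\newtheorem{dfnsec}{Definition}[section]

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\reach}{\mathfrak{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bpr}{\noindent{\em Proof: }}
\newcommand{\epr}{\hfill $\Box$ \vskip 2ex}

\begin{document}

\title{Exact Reachable Sets and Sharp Control Times\\ for Discrete-Time Quantum Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N$-level quantum system is controlled by repeating a fixed measurement, each time followed by a unitary that depends on the outcome. For every measurement and every initial state, we determine the states that can be reached exactly in finite time. If the measurement carries any information, the only obstruction is a rank inequality, and we find the minimum time up to factors that depend only on the measurement. All transitions are feasible if and only if some two-dimensional subspace meets the kernels of all the measurement operators. In that case $N$ steps suffice, or $2N-2$ if the initial state is unknown, and both bounds are sharp. The previous bound, $2N$, applied to two-outcome measurements only.
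\end{abstract}

\section{Introduction}

Coherent control cannot change the spectrum of a density operator, so arbitrary state transitions require some irreversible resource. A minimal such resource is a single measurement device, which the designer cannot modify, and whose outcome selects the next unitary control. It is then natural to ask which transitions a given device allows, and how many times it has to be used.

For this scheme, Bolognani and Ticozzi \cite{BT} characterized the pure states that can be stabilized. Its controllability was studied by Albertini and Ticozzi \cite{AT}, who obtained two main results. First, unless all the measurement operators are multiples of unitaries, every pure state can be approached asymptotically, and so can every mixed state if the controls may be drawn at random with arbitrary probabilities. Second, if the measurement has two outcomes and both operators are singular, every transition can be completed in $2N$ steps, $N$ being the dimension of the system. They left open whether the second result extends to more outcomes, and whether feedback can generate arbitrary dynamical maps.

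Later work has mostly assumed specific measurements or richer resources. Baggio, Ticozzi and Viola \cite{BTV} prepare pure states of a qubit register in finite time, using projections onto subspaces of half dimension or their coherent counterparts. Arbitrary channels can be built if the measurement is adjustable and may depend on earlier outcomes \cite{LV,Shen}, or if a controllable ancilla and classical randomization are available \cite{TV}. Rapid purification protocols \cite{DJJ,Jacobs,Combes} optimize the growth of purity rather than reaching a prescribed state. For a general fixed measurement, we know of no state controllability results beyond those of \cite{AT}.

In this paper we solve the exact reachability problem for the model of \cite{AT}, with no assumption on the measurement and no randomization. The main results are the following.
\begin{itemize}
\item[(i)] For each informative measurement there is an integer $r$, determined by the kernels of its operators, such that $\sigma$ is {\em exactly} reachable from $\rho$ if and only if $\rank\sigma\geq\min\{\rank\rho,r\}$. We give upper and lower bounds of the same order on the minimum time (Theorem \ref{th:main}). In particular, however weak the measurement is, every state is reachable from every pure state in a bounded number of steps. The remaining measurements are settled in Theorem \ref{th:uninf}.
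\item[(ii)] For any number of outcomes, finite-time state controllability holds if and only if $r=1$. Then $N$ steps are enough, and $2N-2$ are enough for controls that do not depend on the initial state. Neither number can be lowered, even within the class considered in \cite{AT} (Theorem \ref{th:finite}).
\item[(iii)] No fixed measurement generates all dynamical maps, even approximately (Proposition \ref{pr:kc}).
\end{itemize}

The starting point is a polar decomposition identity, familiar from the work of Nielsen \cite{Nielsen01} and of Fuchs and Jacobs \cite{FJ}. We use it to merge the outcomes into two groups, which reduces any measurement to a commuting one and allows us to act on two eigenvalues at a time. Chains of two-level operations are a classical tool in majorization theory \cite{MO}, also used for entanglement transformations \cite{Nielsen99}. Here the size of each operation is limited by the given measurement, and has to be computed. The bound $N$ needs one more ingredient, namely Klyachko's description of the spectra of sums of Hermitian matrices \cite{Klyachko}; see \cite{DH} for an earlier application of it to quantum state transformations.

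Section \ref{sec:model} introduces the model and two indices of a measurement, and Section \ref{sec:one} analyzes a single feedback step. Reachable sets and time estimates are derived in Section \ref{sec:reach}, after three examples that show what can be expected. Section \ref{sec:finite} treats finite-time controllability. The results we borrow on Hermitian sums and Schubert varieties are stated in Appendix \ref{app}.

\section{Feedback Dynamics and Controllability Notions}\label{sec:model}

\subsection{The model}

Let $\Hi=\C^N$, with $N\geq2$. A {\em state} is a positive semidefinite operator of unit trace, and it is {\em pure} if it has rank one. We fix a measurement with operators $M_1,\ldots,M_m$ on $\Hi$, and write
\[
E_k=M_k^\dag M_k,\qquad \sum_kE_k=I,\qquad E_K=\sum_{k\in K}E_k\quad\text{for }K\subseteq\{1,\ldots,m\}.
\]
If outcome $k$ occurs at time $t$, a freely chosen unitary $U_k(t)$ is applied. As in \cite{BT,AT}, the object to be controlled is the average state, which obeys
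\begin{equation}\label{feedback}
\rho(t+1)=\sum_kU_k(t)M_k\rho(t)M_k^\dag U_k^\dag(t).
\end{equation}
The controls do not depend on earlier outcomes, and no unitary is applied before the first measurement.

The spectrum of a Hermitian $X$, in nonincreasing order, is denoted by $\lambda(X)=(\lambda_1(X),\ldots,\lambda_N(X))$. For nonincreasing vectors, $\mu\prec\lambda$ means that $\sum_{i\leq j}\mu_i\leq\sum_{i\leq j}\lambda_i$ for all $j$, with equality for $j=N$. We use the following standard facts \cite{Bhatia}. If $X\geq Y$, then $\lambda_j(X)\geq\lambda_j(Y)$. If $Y$ is the compression of $X$ to a hyperplane, then $\lambda_{j+1}(X)\leq\lambda_j(Y)$ (interlacing). For an orthogonal projector $P$ of rank $j$ one has $\tr PX\leq\sum_{i\leq j}\lambda_i(X)$, with equality only if the range of $P$ is spanned by eigenvectors for $\lambda_1(X),\ldots,\lambda_j(X)$ (Ky Fan's principle). As a consequence,
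\begin{equation}\label{kyfan}
\lambda\Big(\sum_kX_k\Big)\prec\sum_k\lambda(X_k).
\end{equation}

\subsection{Notions of controllability}

Let $\reach_T(\rho)$ be the set of possible values of $\rho(T)$ when $\rho(0)=\rho$, and let $\reach(\rho)=\bigcup_{T\geq1}\reach_T(\rho)$. The {\em minimum time} $T(\rho,\sigma)$ is the least $T\geq1$ with $\sigma\in\reach_T(\rho)$.

We keep the terminology of \cite{AT}. The system is {\em density operator to density operator controllable (DDC) in $T$ steps} if $\sigma\in\reach_T(\rho)$ for all states $\rho,\sigma$. It is {\em PDC}, respectively {\em DPC}, in $T$ steps if this holds whenever $\rho$, respectively $\sigma$, is pure. It is {\em approximately DDC} if every $\reach(\rho)$ is dense in the set of states. It is {\em Kraus map controllable (KC)} if every completely positive trace-preserving map is a composition of one or more steps \eqref{feedback}. In addition, we call the system {\em dead-beat DDC in $T$ steps} if for every $\sigma$ a single control sequence of length $T$ steers all initial states to $\sigma$.

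\subsection{Two indices of a measurement}

\begin{dfnsec}
The {\em contrast} of the measurement is
\[
\delta=\max_K\big(\lambda_1(E_K)-\lambda_N(E_K)\big)\in[0,1],
\]
and the measurement is {\em informative} if $\delta>0$. Its {\em residual rank} $r$ is the largest $j\leq N$ such that, on every $j$-dimensional subspace of $\Hi$, at least one $M_k$ is injective.
\end{dfnsec}

The contrast is the largest total variation distance between the outcome distributions of two states. It vanishes exactly when every $M_k$ is a multiple of a unitary, so $\delta>0$ is the hypothesis of the asymptotic results of \cite{AT}.

We say that two subspaces {\em meet} if they share a nonzero vector. No nonzero vector lies in all the kernels, so $r\geq1$. We have $r=N$ if and only if some $M_k$ is invertible. Otherwise, $r+1$ is the least dimension of a subspace that meets every $\ker M_k$. If $\delta=1$ then $r=1$: some $E_K$ has eigenvectors with eigenvalues $0$ and $1$, and these lie in $\ker M_k$ for $k\in K$ and for $k\notin K$, respectively.

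Finally, we call the measurement {\em balanced} if $\lambda_N(E_K)\leq\frac12\leq\lambda_1(E_K)$ for some $K$.

\begin{lemsec}\label{le:balanced}
If every $M_k$ is singular, the measurement is balanced.
\end{lemsec}
\bpr
Let $F_k=E_1+\cdots+E_k$, with $F_0=0$, and take the first $k$ such that $\lambda_1(F_k)\geq\frac12$. A unit vector $\ket v\in\ker M_k$ satisfies $\bra vF_k\ket v=\bra vF_{k-1}\ket v<\frac12$.
\epr

\section{On one-step transitions}\label{sec:one}

The identity in the proof of the next lemma is known \cite{Nielsen01,FJ}. It replaces the conditional states by operators that add up to the state before the measurement.

\begin{lemsec}\label{le:polar}
Let $B_k=\rho^{1/2}E_k\rho^{1/2}$, so that $\sum_kB_k=\rho$. Then
\[
\reach_1(\rho)=\Big\{\sum_kV_kB_kV_k^\dag\;:\;V_1,\ldots,V_m\text{ unitary}\Big\}.
\]
\end{lemsec}
\bpr
By the polar decomposition, $M_k\rho^{1/2}=W_kB_k^{1/2}$ with $W_k$ unitary. Hence $M_k\rho M_k^\dag=W_kB_kW_k^\dag$, and it suffices to set $U_k=V_kW_k^\dag$.
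\epr

Taking all the $V_k$ equal, we see that one step can hold a known state fixed, or conjugate it by any unitary. Moreover, $\reach_1(\rho)$ is invariant under unitary conjugation. We can therefore work with spectra.

\begin{dfnsec}
Let $z,z'$ be probability vectors with $N$ entries, not necessarily ordered. We call $z\to z'$ a {\em move} if there are a state $\rho$ with eigenvalues $z$ and a state in $\reach_1(\rho)$ with eigenvalues $z'$.
\end{dfnsec}

\begin{lemsec}\label{le:chain}
Suppose that at most $n$ moves lead from $z$ to $\lambda(\sigma)$. Then $\sigma\in\reach_n(\rho)$ for some state $\rho$ with eigenvalues $z$, and $\sigma\in\reach_{n+1}(\rho)$ for every such state.
\end{lemsec}
\bpr
Since $z\to z$ is a move, we may assume that there are exactly $n$ moves. By unitary invariance, the output of each move can be chosen to be the input state of the next one, and the last output can be chosen to be $\sigma$. One additional step conjugates any state with eigenvalues $z$ into the first input.
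\epr

The next lemma provides moves that change two eigenvalues and leave all the others exactly as they are. The $E_k$ need not commute or have a common invariant subspace.

\begin{lemsec}\label{le:two}
Let $x\geq y$ be two entries of a probability vector. The following replacements, with the other entries unchanged, are moves:
\begin{itemize}
\item[(i)] $(x,y)\to(x+h,y-h)$, for $0\leq h\leq\delta^2y$;
\item[(ii)] $(x,y)\to(x-h,y+h)$, for $0\leq h\leq\min\{\delta x,(x-y)/2\}$;
\item[(iii)] $(x,y)\to(x-h,y+h)$, for $0\leq h\leq(x-y)/2$, if the measurement is balanced.
\end{itemize}
\end{lemsec}
\bpr
For (i) and (ii) take a set $K$ that attains the contrast, and for (iii) take one as in the definition of a balanced measurement. Let $a=\lambda_N(E_K)$ and $b=\lambda_1(E_K)$, and let $\Si$ be spanned by two corresponding orthonormal eigenvectors. With respect to $\Hi=\Si\oplus\Si^\perp$ we have $E_K=F\oplus F'$. Choose $\rho=A\oplus D$, where $A$ has eigenvalues $x,y$ and $D$ has the remaining ones. Put $s=x+y$ and $g=x-y$.

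In Lemma \ref{le:polar} take $V_k=V\oplus I$ for $k\in K$, and $V_k=W\oplus I$ for $k\notin K$. Since $\sum_{k\in K}B_k=\rho^{1/2}E_K\rho^{1/2}$ is block diagonal, the new state is
\[
(VG_1V^\dag+WG_2W^\dag)\oplus D,\qquad G_1=A^{1/2}FA^{1/2},\quad G_2=A^{1/2}(I-F)A^{1/2}.
\]
A Hermitian $2\times2$ matrix is determined by its trace and its Bloch vector. The length of this vector is the gap between the eigenvalues, and unitary conjugation rotates it arbitrarily. Let $g_1,g_2$ be the gaps of $G_1,G_2$. The new block has trace $s$, and its gap can take any value in
\begin{equation}\label{interval}
\big[\,|g_1-g_2|,\;g_1+g_2\,\big].
\end{equation}
This interval contains $g$, because $G_1+G_2=A$.

The angle $\theta$ between the Bloch vectors of $A$ and $F$ is at our disposal. With
\[
q=\tr G_1=\tfrac12\big((a+b)s+(b-a)g\cos\theta\big),
\]
the relation $g_i^2=(\tr G_i)^2-4\det G_i$ gives
\begin{equation}\label{gaps}
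g_1^2=q^2-4xy\,ab,\qquad g_2^2=(s-q)^2-4xy(1-a)(1-b).
\end{equation}

(i) Take $\cos\theta=0$ and put $\alpha=(a+b)/2$. Since $4xy=s^2-g^2$, \eqref{gaps} becomes
\[
g_1^2=\alpha^2g^2+\delta^2xy,\qquad g_2^2=(1-\alpha)^2g^2+\delta^2xy.
\]
The triangle inequality in the plane yields $(g_1+g_2)^2\geq g^2+4\delta^2xy$. If $0\leq h\leq\delta^2y$, then $g+h\leq x$, and
\[
(g+2h)^2=g^2+4h(g+h)\leq g^2+4\delta^2xy.
\]
Thus $g+2h$ belongs to \eqref{interval}.

(ii), (iii) We may assume $g>0$. From \eqref{gaps},
\[
g_1^2-g_2^2=g\big((a+b-1)g+(b-a)s\cos\theta\big).
\]
Since $g_1+g_2\geq g$, a suitable $\theta$ gives
\[
|g_1-g_2|\leq\max\{0,\;|a+b-1|\,g-(b-a)s\}.
\]
In case (ii), $0\leq a\leq b\leq1$ implies $|a+b-1|\leq1-\delta$, so the right-hand side is at most $\max\{0,g-2\delta x\}$. In case (iii), $a\leq\frac12\leq b$ implies $|a+b-1|\leq b-a$, so the right-hand side is zero. In both cases $g-2h$ belongs to \eqref{interval}.
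\epr

The choice $\cos\theta=0$ in (i) is the unbiased orientation used in rapid purification \cite{FJ,DJJ,Jacobs}.

Our control strategies use the largest eigenvalue as a reservoir, which first collects the excess of the other eigenvalues and then covers their deficits. The second phase is common to all of them. Define
\[
\kappa=-\ln(1-\delta^2),\qquad \eta=-\ln(1-\delta)\geq\kappa,
\]
with the convention $1/\kappa=1/\eta=0$ if $\delta=1$.

\begin{lemsec}\label{le:fill}
Let $\delta>0$, let $\mu$ be a nonincreasing probability vector, and let $z$ be a probability vector with $z_j\leq\mu_j$ for all $j\geq2$. If $n$ of these inequalities are strict, then at most $n+(\ln N)/\eta$ moves lead from $z$ to $\mu$. If the measurement is balanced, $n$ moves suffice.
\end{lemsec}
\bpr
Take $j\geq2$ with $z_j<\mu_j$. Both vectors sum to one, so
\[
z_1-(\mu_j-z_j)\geq\mu_1\geq\mu_j,
\]
and hence $\mu_j-z_j\leq(z_1-z_j)/2$. In the balanced case, Lemma \ref{le:two}(iii) transfers $\mu_j-z_j$ from the first entry to the $j$-th in one move. The hypothesis on $z$ is preserved, and we repeat.

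In general, Lemma \ref{le:two}(ii) transfers $\min\{\delta z_1,\mu_j-z_j\}$. Such a move either brings the $j$-th entry to $\mu_j$, which happens $n$ times in all, or multiplies the first entry by $1-\delta$. The first entry never increases and stays in $[\mu_1,1]\subseteq[1/N,1]$. There are therefore at most $(\ln N)/\eta$ moves of the second kind.
\epr

\section{Results on Exact Reachability}\label{sec:reach}

\subsection{Three examples}

The first example shows that the finite-time result of \cite{AT} does not carry over verbatim to more outcomes. The other two provide lower bounds against which our estimates can be compared.

{\em Example 1: Singular operators do not guarantee finite-time purification.} Let $N=3$ and $M_k=(I-\ket{e_k}\bra{e_k})/\sqrt2$ for $k=1,2,3$, where $\{\ket{e_k}\}$ is an orthonormal basis. Each $M_k$ is singular, but no plane contains all three kernels, so $r=2$. If $\rank\rho\geq2$, then some $M_k\rho M_k^\dag$ has rank two, and the next state is again mixed.

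{\em Example 2: Mixing takes time.} For a unit vector $\ket e$ and $0<\delta\leq1$, let
\begin{equation}\label{ex2}
M_1=\sqrt\delta\,\ket e\bra e,\qquad M_2=\big(I-\delta\ket e\bra e\big)^{1/2}.
\end{equation}
The contrast is $\delta$. Since $M_1$ has rank one and $E_2\geq(1-\delta)I$, any controls give
\[
\rank\rho(t+1)\leq\rank\rho(t)+1,\qquad\lambda_1(\rho(t+1))\geq(1-\delta)\lambda_1(\rho(t)).
\]
If $\rho=\rho(0)$ is pure and orthogonal to $\ket e$, then $\rho(1)$ is still pure. Hence
\begin{equation}\label{ex2bound}
T(\rho,I/N)\geq\max\{N,(\ln N)/\eta\}.
\end{equation}

{\em Example 3: Small eigenvalues take logarithmic time.} For $0<\delta<1$, let
\[
E_1=\tfrac12\,\mathrm{diag}(1+\delta,1-\delta,1,\ldots,1),\qquad E_2=I-E_1.
\]
The contrast is $\delta$, $r=N$, and $\det E_k=2^{-N}(1-\delta^2)$. Minkowski's inequality $\det(X+Y)^{1/N}\geq(\det X)^{1/N}+(\det Y)^{1/N}$, valid for $X,Y\geq0$, shows that $\det\rho(t+1)\geq(1-\delta^2)\det\rho(t)$. For states of full rank it follows that
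\begin{equation}\label{ex3bound}
T(\rho,\sigma)\geq\frac1\kappa\sum_{j=1}^N\ln\frac{\lambda_j(\rho)}{\lambda_j(\sigma)}.
\end{equation}

\subsection{Informative measurements}

Examples 1 and 3 suggest measuring the difficulty of a transition by
\[
L(\rho,\sigma)=\sum_{j=2}^{r}\ln^+\frac{\lambda_j(\rho)}{\lambda_j(\sigma)},\qquad\ln^+u=\max\{0,\ln u\}.
\]
A term is read as $0$ if $\lambda_j(\rho)=0$, and as $+\infty$ if $\lambda_j(\sigma)=0<\lambda_j(\rho)$. Thus $L(\rho,\sigma)$ is finite if and only if $\rank\sigma\geq\min\{\rank\rho,r\}$.

\begin{lemsec}\label{le:lower}
For every measurement there is $c\in(0,1]$ such that all solutions of \eqref{feedback} satisfy
\[
\lambda_j(\rho(T))\geq c^T\lambda_j(\rho(0)),\qquad j=1,\ldots,r.
\]
\end{lemsec}
\bpr
Define
\[
c=\min_{\dim\Si=r}\ \max_k\ \min_{\ket v\in\Si,\ \|v\|=1}\bra vE_k\ket v.
\]
The function of $\Si$ being minimized is continuous, and it is positive by the definition of $r$. The $r$-dimensional subspaces form a compact set, so $c>0$.

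Let $X\geq0$ and $j\leq r$. Then $X\geq\lambda_j(X)P$ for some orthogonal projector $P$ of rank $j$. The range of $P$ lies in an $r$-dimensional subspace, so $PE_kP\geq cP$ for some $k$. The operators $M_kPM_k^\dag$ and $PE_kP$ have the same spectrum, and therefore
\begin{equation}\label{branch}
\lambda_j(M_kXM_k^\dag)\geq c\,\lambda_j(X).
\end{equation}
Apply this to $X=\rho(t)$, and note that $\rho(t+1)$ dominates each term in \eqref{feedback}.
\epr

For $r=N$ the lemma quantifies the observation in \cite{AT} that an invertible $M_k$ keeps full-rank states at full rank. We now show that for an informative measurement there is no other obstruction.

\begin{thmsec}\label{th:main}
Let the measurement be informative. Then, for every state $\rho$,
\[
\reach(\rho)=\big\{\sigma\;:\;\rank\sigma\geq\min\{\rank\rho,r\}\big\}.
\]
Moreover, with $c$ as in Lemma \ref{le:lower}, every $\sigma\in\reach(\rho)$ satisfies
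\begin{align}
T(\rho,\sigma)&\leq 2N-r+\frac{L(\rho,\sigma)+r\ln N}{\kappa},\label{upper}\\
L(\rho,\sigma)&\leq(r-1)\ln(1/c)\;T(\rho,\sigma).\label{lower}
\end{align}
Hence $T(\rho,\sigma)/(1+L(\rho,\sigma))$ lies between two positive constants that depend only on the measurement.
\end{thmsec}
\bpr
The necessity of the rank condition and the bound \eqref{lower} follow from Lemma \ref{le:lower}. Conversely, assume that $L=L(\rho,\sigma)$ is finite, and write $\lambda=\lambda(\rho)$, $\mu=\lambda(\sigma)$. We connect $\lambda$ to $\mu$ in three stages.

{\em First stage: lowering the rank.} Suppose that the current vector has $n>r$ nonzero entries. Then $r<N$, and some subspace of dimension $r+1$ meets every $\ker M_k$. Choose a state with the current eigenvalues whose support contains this subspace. No $M_k$ is injective on the support, so all the operators $B_k$ of Lemma \ref{le:polar} have rank at most $n-1$. Choose the $V_k$ so that every $V_kB_kV_k^\dag$ is diagonal, with nonincreasing entries. The new spectrum $\sum_k\lambda(B_k)$ has at most $n-1$ nonzero entries, and by \eqref{kyfan} it majorizes the old one.

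After at most $N-r$ moves, and possibly none, we have a nonincreasing vector $z$ with $\lambda\prec z$ and $z_j=0$ for $j>r$. Majorization implies
\begin{equation}\label{tails}
z_j\leq\sum_{i\geq j}z_i\leq\sum_{i\geq j}\lambda_i\leq N\lambda_j.
\end{equation}
Let $n_+$ and $n_-$ count the indices $j\geq2$ with $z_j>\mu_j$ and with $z_j<\mu_j$, respectively. Then $n_++n_-\leq N-1$.

{\em Second stage: collecting the excess.} Let $j\geq2$ and $z_j>\mu_j$. Then $j\leq r$, and $\lambda_j>0$ by \eqref{tails}. Since $L$ is finite, $\mu_j>0$. Also $\delta<1$, because $r\geq2$. By Lemma \ref{le:two}(i), one move multiplies the $j$-th entry by any chosen factor in $[1-\delta^2,1]$ and adds the difference to the first entry, which remains the largest. Thus $\lceil\ln(z_j/\mu_j)/\kappa\rceil$ moves bring the $j$-th entry exactly to $\mu_j$. By \eqref{tails}, treating all such $j$ takes at most
\[
n_++\frac{L+(r-1)\ln N}{\kappa}
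\]
moves.

{\em Third stage: covering the deficits.} Lemma \ref{le:fill} now leads to $\mu$ in at most $n_-+(\ln N)/\kappa$ moves.

Adding the three counts and the extra step of Lemma \ref{le:chain} gives \eqref{upper}.
\epr

Two remarks are in order. (i) The coefficient $1/\kappa$ of $L$ in \eqref{upper} is the best possible in terms of $N$ and $\delta$, for every $N$ and every $\delta\in(0,1)$. Indeed, $\sum_j\ln^+(N\mu_j)\leq N$, so in Example 3 the bound \eqref{ex3bound} gives $T(I/N,\sigma)\geq(L-N)/\kappa$, with $L$ arbitrarily large. (ii) Memory and randomization would not enlarge the reachable set. If the controls depend on the whole record of outcomes, \eqref{branch} can be applied successively to the unnormalized conditional states. For each $j\leq r$ this selects a record whose contribution to $\rho(T)$ has $j$-th eigenvalue at least $c^T\lambda_j(\rho)$. So Lemma \ref{le:lower} remains valid, and averaging over random strategies preserves the rank inequality.

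\begin{corsec}\label{co:pdc}
Let the measurement be informative. Then:
\begin{itemize}
\item[(a)] The system is PDC in $N+\lfloor(\ln N)/\eta\rfloor$ steps, and in $N$ steps if the measurement is balanced.
\item[(b)] The system is approximately DDC. For $0<\varepsilon<1$, any state can be brought within trace distance $\varepsilon$ of any other in at most
\[
2N-r+\frac{(r-1)\ln(N/\varepsilon)+r\ln N}{\kappa}
\]
steps.
\end{itemize}
\end{corsec}
\bpr
For (a), apply Lemmas \ref{le:fill} and \ref{le:chain} with $z=(1,0,\ldots,0)$. For (b), apply \eqref{upper} to the target $(1-\varepsilon)\sigma+\varepsilon I/N$, whose eigenvalues are at least $\varepsilon/N$.
\epr

By \eqref{ex2bound}, the first bound in (a) is within a factor two of the best possible, for every $N$ and $\delta$. Part (b) removes the randomization hypothesis from the asymptotic result of \cite{AT}.

\subsection{Uninformative measurements}

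If $\delta=0$, then $E_k=p_kI$ for some probabilities $p_k$, and a step has the form $\rho\mapsto\sum_kp_kV_k\rho V_k^\dag$. Let $p=\max_kp_k$. Given $\mu\prec\lambda$, call $i\in\{0,\ldots,N\}$ {\em tight} if $\sum_{l\leq i}\mu_l=\sum_{l\leq i}\lambda_l$. A {\em block} is a set $\{i+1,\ldots,j\}$, where $i<j$ are consecutive tight indices.

\begin{thmsec}\label{th:uninf}
Let $\delta=0$, $\lambda=\lambda(\rho)$ and $\mu=\lambda(\sigma)$. Then $\sigma\in\reach(\rho)$ if and only if:
\begin{itemize}
\item[(a)] for $p\leq\frac12$: $\mu\prec\lambda$, in which case $N$ steps suffice;
\item[(b)] for $\frac12<p<1$: $\mu\prec\lambda$, and $\mu$ is nonconstant on every block with at least two elements;
\item[(c)] for $p=1$: $\mu=\lambda$.
\end{itemize}
\end{thmsec}
\bpr
Case (c) is clear, and $\mu\prec\lambda$ is always necessary by \eqref{kyfan}. A sum of Bloch vectors of lengths $p_kg$ can have any length in
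\begin{equation}\label{polygon}
\big[\max\{0,2p-1\}\,g,\;g\big].
\end{equation}
So one move can replace the gap $g$ between two entries by any value in \eqref{polygon}, while preserving their sum and the other entries.

We also use a classical fact \cite[Lemma 2.B.1 and its proof]{MO}. If $\mu\prec\lambda$, then $\mu$ is obtained from $\lambda$ by at most $N-1$ transfers, each from an entry $i$ to an entry $j>i$, and each leaving the former at least $\mu_i$ and the latter at most $\mu_j$. If $p\leq\frac12$ every such transfer is a move, and (a) follows from Lemma \ref{le:chain}.

{\em Sufficiency in (b).} By \eqref{polygon}, finitely many moves reduce a gap to any smaller {\em positive} value. The blocks can be treated separately, and on blocks with one element $\lambda$ and $\mu$ agree. We may thus assume that $\mu$ is nonconstant and that all the proper partial sum inequalities are strict.

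If $\mu$ has a repeated value, take an entry with that value and an entry with a different one, and move them slightly apart, preserving their sum. For all sufficiently small displacements the number of distinct values increases. Repeating this, we obtain a vector $\mu'$ with distinct entries, from which $\mu$ is reached in finitely many moves. The inequalities being strict, small displacements also ensure that $\mu'\prec\lambda$ after reordering. The transfers from $\lambda$ to $\mu'$ leave gaps of at least $\mu_i'-\mu_j'>0$, so each of them takes finitely many moves.

{\em Necessity in (b).} Let $\{i+1,\ldots,j\}$ be a block with $j\geq i+2$. Since $i+1$ and $j-1$ are not tight, $\lambda_{i+1}>\mu_{i+1}\geq\mu_j>\lambda_j$. Along a trajectory from $\rho$ to $\sigma$ the partial sums of the spectrum do not increase, so those of order $i$ and $j$ are constant.

Consider one step $X\mapsto X'=\sum_kp_kX_k$ of the trajectory, with $X_k=V_kXV_k^\dag$. Let $P_i\leq P_j$ project onto the first $i$ and the first $j$ vectors of an ordered eigenbasis of $X'$. For every $k$ with $p_k>0$, both projectors attain equality in Ky Fan's principle for $X_k$. Hence the range of $P_j-P_i$ is invariant under $X_k$, which has eigenvalues $\lambda_{i+1}(X),\ldots,\lambda_j(X)$ on it. The difference between the extreme eigenvalues is a seminorm on Hermitian matrices. The triangle inequality on this range then gives
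\[
\lambda_{i+1}(X')-\lambda_j(X')\geq(2p-1)\big(\lambda_{i+1}(X)-\lambda_j(X)\big).
\]
By induction, $\mu_{i+1}>\mu_j$.
\epr

In particular, if $\delta=0$ and $p>\frac12$, then $I/N$ is not reachable from a pure state. Together with Corollary \ref{co:pdc}, this shows that {\em the system is PDC in finite time if and only if either $\delta>0$, or $\delta=0$ and $p\leq\frac12$.}

The distinction between $\delta=0$ and $\delta>0$ also answers the question on dynamical maps raised in \cite{AT}, by the familiar principle that information gain entails disturbance \cite{FJ}.

\begin{prosec}\label{pr:kc}
For every measurement, the compositions of one or more steps \eqref{feedback} fail to be dense in the set of completely positive trace-preserving maps. In particular, the system is never KC.
\end{prosec}
\bpr
If $\delta=0$, all the compositions and their limits fix $I/N$. If $\delta>0$, some $E_k$ is not scalar, so $\bra\phi E_k\ket\psi\neq0$ for two orthonormal vectors $\ket\phi,\ket\psi$. Then $U_kM_k\ket\phi$ and $U_kM_k\ket\psi$ are not orthogonal. After the first step the two pure states therefore have trace distance less than one, and by compactness of the unitary group this distance is at most some $\gamma<1$, independent of the controls. Later steps cannot increase it. A unitary map keeps it equal to one, and so cannot be approximated.
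\epr

\section{Necessary and sufficient conditions for finite-time state controllability}\label{sec:finite}

By Theorem \ref{th:main}, every transition is possible when $r=1$. We now determine the best bounds on the time that hold for all such measurements.

\begin{thmsec}\label{th:finite}
For a measurement with any number of outcomes, the following are equivalent:
\begin{itemize}
\item[(a)] some two-dimensional subspace meets every $\ker M_k$, that is, $r=1$;
\item[(b)] some pure state is reachable from some state of full rank;
\item[(c)] the system is DDC in $N$ steps;
\item[(d)] the system is dead-beat DDC in $2N-2$ steps.
\end{itemize}
For every $N\geq2$ there is a two-outcome projective measurement satisfying (a) for which neither the time in (c) nor the time in (d) can be reduced.
\end{thmsec}

In particular, finite-time DPC and finite-time DDC are the same property. To obtain (c) we need to transfer an arbitrary part of one eigenvalue to the reservoir in a single move. Lemma \ref{le:two}(i) does this only for $\delta=1$. In general, merging outcomes destroys the kernels, while treating the outcomes separately creates off-diagonal blocks that perturb the other eigenvalues. The next lemma gets around this difficulty by comparing the perturbed spectrum with the initial one.

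\begin{lemsec}\label{le:horn}
Let $r=1$. Let $x$ be a largest entry of a probability vector, and $y$ another entry. Then $(x,y)\to(x+h,y-h)$, with the other entries unchanged, is a move for every $0\leq h\leq y$.
\end{lemsec}
\bpr
We may assume $y>0$. Let $d_1\geq\cdots\geq d_{N-2}$ be the remaining entries, and put $d_{N-1}=0$. Let $\Si$ be a plane containing a nonzero $\ket{v_k}\in\ker M_k$ for each $k$. On $\Si\oplus\Si^\perp$ take $\rho=A\oplus D$, where $A$ has eigenvalues $x,y$ and $D$ has eigenvalues $d_1,\ldots,d_{N-2}$. With $B_k$ as in Lemma \ref{le:polar}, let
\[
\Lambda=\Big\{\lambda\Big(\sum_kV_kB_kV_k^\dag\Big)\;:\;V_1,\ldots,V_m\text{ unitary}\Big\}.
\]
We have to show that $\Lambda$ contains the ordered target vector, which we call $\mu$. It certainly contains $\lambda=\lambda(\rho)$.

To find a second element of $\Lambda$, note that $B_k$ annihilates the nonzero vector $A^{-1/2}\ket{v_k}\in\Si$. Fix a unit vector $\ket f\in\Si$, and choose unitaries $V_k=V_k'\oplus I$ that map $A^{-1/2}\ket{v_k}$ to a multiple of $\ket f$. Then $C=\sum_kV_kB_kV_k^\dag\geq0$ annihilates $\ket f$, and its compression to $\Si^\perp$ is that of $\sum_kB_k$, namely $D$. The subspace $\Si^\perp$ is a hyperplane in the orthogonal complement of $\ket f$. By interlacing, and since $\lambda_N(C)=0$, the vector $\nu=\lambda(C)\in\Lambda$ satisfies $\nu_j\leq d_{j-1}$ for $j=2,\ldots,N$.

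We have $\lambda_1=x$ and $\mu_1=x+h$. The vectors $(d_1,\ldots,d_{N-1})$, $(\mu_2,\ldots,\mu_N)$ and $(\lambda_2,\ldots,\lambda_N)$ are obtained by adjoining $0$, $y-h$ and $y$, respectively, to $d_1,\ldots,d_{N-2}$ and sorting. Sorting preserves entrywise inequalities, so
\begin{equation}\label{sandwich}
\nu_j\leq\mu_j\leq\lambda_j,\qquad j=2,\ldots,N.
\end{equation}

By Theorem \ref{th:klyachko}, $\Lambda$ consists of the nonincreasing vectors $\gamma$ of sum one that satisfy a family of inequalities of the form $\sum_{j\in J}\gamma_j\leq\beta$. Consider one of them. If $1\notin J$, then \eqref{sandwich} gives $\sum_{j\in J}\mu_j\leq\sum_{j\in J}\lambda_j\leq\beta$. If $1\in J$, it gives
\[
\sum_{j\in J}\mu_j=1-\sum_{j\notin J}\mu_j\leq1-\sum_{j\notin J}\nu_j=\sum_{j\in J}\nu_j\leq\beta.
\]
Hence $\mu\in\Lambda$.
\epr

\noindent{\em Proof of Theorem \ref{th:finite}:}
Each of (c) and (d) implies (b), and (b) implies (a) by Lemma \ref{le:lower}. Assume (a). Then every $M_k$ is singular, so the measurement is informative, and it is balanced by Lemma \ref{le:balanced}.

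{\em Known initial state.} Let $\lambda=\lambda(\rho)$ and $\mu=\lambda(\sigma)$. For each $j\geq2$ with $\lambda_j>\mu_j$, use Lemma \ref{le:horn} to transfer $\lambda_j-\mu_j$ to the first entry, which remains the largest. Lemma \ref{le:fill} then needs one move for each $j\geq2$ with $\lambda_j<\mu_j$. This makes at most $N-1$ moves, and Lemma \ref{le:chain} yields (c).

{\em Unknown initial state.} We first shrink the support one dimension at a time, extending the procedure of \cite{AT}. Choose subspaces $\Si_2\subset\cdots\subset\Si_N=\Hi$ with $\dim\Si_n=n$ and $\Si_2$ as in (a), and let $\Si_1$ be any line. For $n\geq2$ we have $\dim M_k\Si_n\leq n-1$, so there are unitaries $U_k$ with $U_kM_k\Si_n\subseteq\Si_{n-1}$. Applying them for $n=N,\ldots,2$ sends every initial state to the pure state supported on $\Si_1$, in $N-1$ steps. By Lemmas \ref{le:fill} and \ref{le:chain}, $\sigma$ is reachable in $N-1$ steps from some pure state. Taking its support as $\Si_1$ proves (d).

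{\em Optimality.} Take the measurement \eqref{ex2} with $\delta=1$. It satisfies (a), and \eqref{ex2bound} shows that $N$ steps are needed in (c).

Suppose now that a control sequence of length $T$ steers all states to $I/N$, and put $n=\min\{T,N-1\}$. Define $Q_0=I$ and $Q_{t+1}=U_2(t)M_2Q_t$. The $n<N$ linear equations
\[
\bra eQ_t\ket\psi=0,\qquad t=0,\ldots,n-1,
\]
have a solution of norm one. Starting from it, the first outcome has probability zero during the first $n$ steps, so $\rho(n)$ is pure. Each later step raises the rank by at most one, and hence $T-n\geq N-1$. This forces $n=N-1$ and $T\geq2N-2$.
\epr

Apart from Lemma \ref{le:horn}, which relies on an existence theorem, all the moves above are obtained from spectral and polar decompositions and rotations of Bloch vectors. The two-outcome singular measurements of \cite{AT} have $\delta=1$. For them Lemma \ref{le:two}(i) can replace Lemma \ref{le:horn}, so that the $N$-step controls are explicit as well.

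Condition (a) can often be verified from the ranks alone.

\begin{corsec}\label{co:ranks}
Suppose that $1\leq\rank M_k\leq N-1$ for all $k$, and that
\[
\sum_{k=1}^m(\rank M_k-1)\leq2N-4.
\]
Then the system is DDC in $N$ steps, and dead-beat DDC in $2N-2$ steps.
\end{corsec}
\bpr
Apply Proposition \ref{pr:schubert} to the kernels, and then Theorem \ref{th:finite}.
\epr

For two singular operators the hypothesis always holds. In Example 1 the sum equals $2N-3$, so the constant $2N-4$ cannot be increased in general.

\section{Conclusions and Outlook}

We have described the exact reachable sets of the feedback dynamics \eqref{feedback} for every measurement. When the measurement is informative, its residual rank alone decides which transitions are possible. A weak measurement makes them slower, but a controller with memory or randomness could not add any. When the residual rank is one, $N$ uses of the device connect any two states, whatever the number of outcomes. Both questions on the feedback model left open in \cite{AT} are thereby answered.

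Some problems remain. The times $N$ and $2N-2$ are optimal over the class of measurements with $r=1$, but measurements with large kernels can purify much faster \cite{BTV}, and we have not determined the exact minimum time for each individual measurement. A closed-form construction of the controls in Lemma \ref{le:horn} would be useful. Finally, Proposition \ref{pr:kc} shows that some dynamical maps are always out of reach, without describing those that can be obtained.

\appendix

\section{Sums of Hermitian matrices and Schubert varieties}\label{app}

We need only the form of the inequalities that solve Horn's problem, and not their combinatorial description. The following result is due to Klyachko \cite{Klyachko}. For an arbitrary number of summands, see also \cite[Theorem 17]{Fulton} and \cite[Section 2]{BVW}.

\begin{thmsec}\label{th:klyachko}
For all $N$ and $m$ there is a finite set $\mathcal K$ of tuples $(I_1,\ldots,I_m,J)$ of subsets of $\{1,\ldots,N\}$ with the following property. Let $B_1,\ldots,B_m$ be Hermitian $N\times N$ matrices. A nonincreasing vector $\gamma$ is the spectrum of $\sum_kV_kB_kV_k^\dag$ for some unitaries $V_k$ if and only if $\sum_j\gamma_j=\sum_k\tr B_k$ and
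\[
\sum_{j\in J}\gamma_j\leq\sum_{k=1}^m\sum_{i\in I_k}\lambda_i(B_k)\qquad\text{for all }(I_1,\ldots,I_m,J)\in\mathcal K.
\]
\end{thmsec}

The next fact is a standard consequence of Schubert calculus, and is used only in Corollary \ref{co:ranks}.

\begin{prosec}\label{pr:schubert}
Consider $m$ subspaces of $\C^N$ of codimensions $n_k+1$, where $0\leq n_k\leq N-2$ and $\sum_kn_k\leq2(N-2)$. Then some two-dimensional subspace meets all of them.
\end{prosec}
\bpr
We use the cohomology ring of the Grassmannian of planes in $\C^N$ \cite[Section 9.4]{FultonYT}. It has a basis of Schubert classes, indexed by the Young diagrams contained in a $2\times(N-2)$ rectangle. The planes meeting the $k$-th subspace form a Schubert variety, whose diagram is a single row of length $n_k$. By Pieri's rule, multiplying a basis element by this class gives the sum of all diagrams in the rectangle obtained by adding $n_k$ boxes, no two in the same column.

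Fill the rectangle row by row, adding $n_1,\ldots,n_m$ boxes in turn. Since $n_k\leq N-2$, no group has two boxes in one column. The final diagram thus appears with a positive coefficient in the product of the $m$ classes. As the product is nonzero, the varieties have a common point.
\epr

\begin{thebibliography}{99}

\bibitem{AT} F.~Albertini and F.~Ticozzi. Discrete-time controllability for feedback quantum dynamics. {\em Automatica}, 47:2451--2456, 2011. arXiv:1012.1397.

\bibitem{BTV} G.~Baggio, F.~Ticozzi, and L.~Viola. Quantum state preparation by controlled dissipation in finite time: From classical to quantum controllers. In {\em Proc. 51st IEEE Conference on Decision and Control}, 2012. arXiv:1209.5568.

\bibitem{BVW} N.~Berline, M.~Vergne, and M.~Walter. The Horn inequalities from a geometric point of view. arXiv:1611.06917.

\bibitem{Bhatia} R.~Bhatia. {\em Matrix Analysis}. Springer, 1997.

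\bibitem{BT} S.~Bolognani and F.~Ticozzi. Engineering stable discrete-time quantum dynamics via a canonical QR decomposition. {\em IEEE Trans. Automat. Control}, 55:2721--2734, 2010.

\bibitem{Combes} J.~Combes, H.~M. Wiseman, K.~Jacobs, and A.~J. O'Connor. Rapid purification of quantum systems by measuring in a feedback-controlled unbiased basis. {\em Phys. Rev. A}, 82:022307, 2010. arXiv:1005.4230.

\bibitem{DH} S.~Daftuar and P.~Hayden. Quantum state transformations and the Schubert calculus. {\em Ann. Phys.}, 315:80--122, 2005. arXiv:quant-ph/0410052.

\bibitem{DJJ} A.~C. Doherty, K.~Jacobs, and G.~Jungman. Information, disturbance and Hamiltonian quantum feedback control. {\em Phys. Rev. A}, 63:062306, 2001. arXiv:quant-ph/0006013.

\bibitem{FJ} C.~A. Fuchs and K.~Jacobs. Information-tradeoff relations for finite-strength quantum measurements. {\em Phys. Rev. A}, 63:062305, 2001.

\bibitem{FultonYT} W.~Fulton. {\em Young Tableaux}. Cambridge University Press, 1997.

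\bibitem{Fulton} W.~Fulton. Eigenvalues, invariant factors, highest weights, and Schubert calculus. {\em Bull. Amer. Math. Soc.}, 37:209--249, 2000.

\bibitem{Jacobs} K.~Jacobs. How to project qubits faster using quantum feedback. {\em Phys. Rev. A}, 67:030301, 2003.

\bibitem{Klyachko} A.~A. Klyachko. Stable bundles, representation theory and Hermitian operators. {\em Selecta Math.}, 4:419--445, 1998.

\bibitem{LV} S.~Lloyd and L.~Viola. Engineering quantum dynamics. {\em Phys. Rev. A}, 65:010101, 2001.

\bibitem{MO} A.~W. Marshall, I.~Olkin, and B.~C. Arnold. {\em Inequalities: Theory of Majorization and Its Applications}. Springer, second edition, 2011.

\bibitem{Nielsen99} M.~A. Nielsen. Conditions for a class of entanglement transformations. {\em Phys. Rev. Lett.}, 83:436--439, 1999.

\bibitem{Nielsen01} M.~A. Nielsen. Characterizing mixing and measurement in quantum mechanics. {\em Phys. Rev. A}, 63:022114, 2001. arXiv:quant-ph/0008073.

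\bibitem{Shen} C.~Shen, K.~Noh, V.~V. Albert, S.~Krastanov, M.~H. Devoret, R.~J. Schoelkopf, S.~M. Girvin, and L.~Jiang. Quantum channel construction with circuit quantum electrodynamics. {\em Phys. Rev. B}, 95:134501, 2017. arXiv:1611.03463.

\bibitem{TV} F.~Ticozzi and L.~Viola. Quantum and classical resources for unitary design of open-system evolutions. {\em Quantum Sci. Technol.}, 2:034001, 2017. arXiv:1704.01486.

\end{thebibliography}

\end{document}
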